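\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{mathtools,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmintroduction}{Theorem}
\newtheorem{corintroduction}[thmintroduction]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cor}{cor}
\newcommand{\HH}{\mathrm H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\title[A short proof of nonvanishing of cohomology]{A short proof of nonvanishing of cohomology for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cruz and Marczinzik showed that $|G/G'|$ divides $|\HH^{2m}(G,\Z)|$ for every finite group $G$ and every $m\geq1$. We give a short proof that rests on Maschke's theorem and the product rule for determinants, and uses no characters. The same argument shows that $|G/G'|$ already divides the order of the cokernel of corestriction from $G'$.
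\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a finite group with commutator subgroup $G'$. The group $\HH^2(G,\Z)$ is dual to the abelianization $G/G'$, and it is natural to ask how much of $G/G'$ remains visible in higher degrees. For a nontrivial $p$-group, the integral cohomology is nonzero in every even degree; see Adem \cite{Ade}, who extends this result of Kuo to certain lattices.

Over a field, Erdmann, Kl\'asz and Marczinzik conjectured that if the trivial module has a nonzero selfextension in degree one, then it has one in every positive degree; see \cite[Conjecture~1]{CM}. Cruz and Marczinzik deduced this from the following result \cite[Theorem~1]{CM}, of which we give a simpler proof.

\begin{thmintroduction}\label{thm:main}
For every finite group $G$ and every $m\geq1$, the groups $\HH^{2m}(G,\Z)$ and $\HH_{2m-1}(G,\Z)$ have the same finite order, and this order is divisible by $|G/G'|$.
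\end{thmintroduction}

The proof in \cite{CM} decomposes a complex over $\mathbb C[G/G']$ into character components and compares their ranks by a recursion. It then applies Fourier inversion to the minors of a differential, and recovers the order of the homology from the greatest common divisor of these minors. We replace these steps by one observation: up to free summands, an even syzygy of $\Z$ is rationally the trivial module. Its one invariant generator gives an invariant column in a determinant over the group ring of $G/G'$. This determinant therefore has all its coefficients equal, and their sum is $\pm|\HH^{2m}(G,\Z)|$.

We keep from \cite{CM} the idea of lifting an integer determinant to a multiple of the sum of all elements of $G/G'$. That device also appears in the classical proof of the principal ideal theorem \cite[Chapter~XIII]{AT}. The observation on syzygies is a standard Euler characteristic argument, as in Swan \cite{Swa}; for relation modules it goes back to Gasch\"utz \cite{Gas}.

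For completeness, we include the application to the conjecture above. Further applications, including one to Hochschild cohomology, are given in \cite{CM}.

\begin{corintroduction}[\cite{CM}]\label{cor:field}
If $G$ is a finite group and $K$ is a field with $\Ext^1_{KG}(K,K)\neq0$, then $\Ext^n_{KG}(K,K)\neq0$ in all degrees $n\geq1$.
\end{corintroduction}

With no further work, our argument yields a stronger divisibility.

\begin{thmintroduction}\label{thm:transfer}
Let $G$ be a finite group and let $G'\leq N\leq G$. For every $m\geq1$, the index $[G:N]$ divides the order of the cokernel of the corestriction map
\[
 \cor\colon\HH^{2m}(N,\Z)\longrightarrow\HH^{2m}(G,\Z).
\]
\end{thmintroduction}

For $m=1$ this cokernel is dual to the kernel of the transfer $G/G'\to N/N'$. In that case Theorem~\ref{thm:transfer} is Suzuki's generalization of Hilbert's Theorem~94 \cite{Suz}, which Gruenberg and Weiss \cite{GW} reproved using integral representations. Our Lemma~\ref{lem:determinant} is close in spirit to the module-theoretic statements in those papers, and we claim no novelty for $m=1$. None of their results is used below.

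Section~1 lists the textbook facts that we need, and Section~2 contains the proofs.

\section{Preliminaries}
Throughout, $G$ is a finite group and modules are right modules. The modules $\Z$ and $\Q$ carry the trivial action. We abbreviate $\Hom_{\Z G}$ to $\Hom_G$ and $L\otimes_\Z\Q$ to $L_\Q$.

Fix a resolution $P_\bullet\to\Z$ by finitely generated free $\Z G$-modules. Its syzygies are given by $\Omega_0=\Z$ and the exact sequences
\begin{equation}\label{eq:syzygy}
 0\longrightarrow\Omega_{i+1}\longrightarrow P_i\longrightarrow\Omega_i\longrightarrow0\qquad(i\geq0).
\end{equation}
Let $X$ be a $\Z G$-module and let $n\geq1$. A cocycle $P_n\to X$ is the same thing as a homomorphism $\Omega_n\to X$, and it is a coboundary exactly when that homomorphism extends to $P_{n-1}$. Thus, naturally in $X$,
\begin{equation}\label{eq:cohomology}
 \HH^n(G,X)=\Hom_G(\Omega_n,X)\big/\{\text{maps that extend to }P_{n-1}\}.
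\end{equation}

For $i\geq1$, the group $\HH_i(G,\Z)$ is finitely generated and annihilated by $|G|$, hence finite \cite[Theorem~6.5.8]{Wei}. For an abelian group $X$ with trivial action, the universal coefficient theorem \cite[Theorem~3.6.5]{Wei} gives
\begin{equation}\label{eq:uct}
 \HH^n(G,X)\cong\Hom_\Z(\HH_n(G,\Z),X)\oplus\Ext^1_\Z(\HH_{n-1}(G,\Z),X).
\end{equation}
A finite abelian group $T$ satisfies $\Hom_\Z(T,\Z)=0$ and $\Ext^1_\Z(T,\Z)\cong T$, so
\begin{equation}\label{eq:orders}
 |\HH^{2m}(G,\Z)|=|\HH_{2m-1}(G,\Z)|<\infty\qquad(m\geq1).
\end{equation}

Finally, a subgroup of finite index in $\Z^t$ is free of rank $t$, and its index is the absolute value of the determinant of any basis.

\section{Proofs of the theorems and the corollary}
The first lemma is the only step that depends on the degree being even.

\begin{lemma}\label{lem:syzygy}
For every $m\geq1$, there are a finitely generated free $\Z G$-module $F$ and a submodule $L\subseteq F$ with the following properties.
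\begin{enumerate}
\item $\HH^{2m}(G,X)\cong\Hom_G(L,X)/\{\text{maps that extend to }F\}$, naturally in $X$.
\item $L_\Q\cong\Q\oplus(\Q G)^{t-1}$ as $\Q G$-modules, for some $t\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=P_0\oplus P_2\oplus\cdots\oplus P_{2m-2}$, and take $L=E\oplus\Omega_{2m}$ inside $F=E\oplus P_{2m-1}$. The common summand $E$ does not change the quotient in \eqref{eq:cohomology}, which gives (1). By Maschke's theorem, the sequences \eqref{eq:syzygy} split over $\Q$, so $(P_i)_\Q\cong(\Omega_i\oplus\Omega_{i+1})_\Q$. Using this first for even $i$ and then for odd $i$, we get
\[
 L_\Q\cong(\Omega_0\oplus\Omega_1\oplus\cdots\oplus\Omega_{2m})_\Q
 \cong\Q\oplus(P_1\oplus P_3\oplus\cdots\oplus P_{2m-1})_\Q.\qedhere
\]
\end{proof}

Now let $A$ be an abelian quotient of $G$. We regard the commutative ring $\Z A$ as a $\Z G$-module and write $\varepsilon\colon\Z A\to\Z$ for the sum of the coefficients. We say that $f\in\Hom_G(L,\Z)$ \emph{lifts} if $f=\varepsilon\circ\varphi$ for some $\varphi\in\Hom_G(L,\Z A)$.

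\begin{lemma}\label{lem:determinant}
Let $L$ be a finitely generated $\Z G$-module with $L_\Q\cong\Q\oplus(\Q G)^{t-1}$, and let $B$ be a subgroup of finite index in $\Hom_G(L,\Z)$. If every element of $B$ lifts, then $|A|$ divides the index of $B$.
\end{lemma}

\begin{proof}
By the hypothesis on $L_\Q$, the abelian group $L\otimes_{\Z G}\Z$ has rank $t$. Choose $x_1,\ldots,x_t\in L$ whose images form a basis of this group modulo torsion. Evaluation at these elements identifies $\Hom_G(L,\Z)$ with $\Z^t$. Take a basis $\varepsilon\circ\varphi_1,\ldots,\varepsilon\circ\varphi_t$ of $B$, with $\varphi_i\in\Hom_G(L,\Z A)$, and put
\[
 \Delta=\det\bigl(\varphi_i(x_j)\bigr)\in\Z A.
\]
Since $\varepsilon$ is a ring homomorphism, the index of $B$ is $|\varepsilon(\Delta)|$.

The $\Q G$-module $L_\Q$ has generators $v_1,\ldots,v_t$ with $v_1$ fixed by $G$. Write $x_j=\sum_kv_kc_{kj}$ with $c_{kj}\in\Q G$, and let $\bar c_{kj}$ be the image of $c_{kj}$ in $\Q A$. Extending each $\varphi_i$ to a map $L_\Q\to\Q A$, we have $\varphi_i(x_j)=\sum_k\varphi_i(v_k)\bar c_{kj}$, and so
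\[
 \Delta=\det\bigl(\varphi_i(v_k)\bigr)\cdot\det\bigl(\bar c_{kj}\bigr).
\]
The column $(\varphi_i(v_1))_i$ of the first matrix is unchanged when multiplied by any $a\in A$. Hence $\Delta a=\Delta$ for all $a\in A$. The $|A|$ integer coefficients of $\Delta$ are therefore equal, and their sum $\varepsilon(\Delta)$ is divisible by $|A|$.
\end{proof}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=G/G'$ and $L\subseteq F$ as in Lemma~\ref{lem:syzygy}. Let $B\subseteq\Hom_G(L,\Z)$ consist of the maps that extend to $F$. Its index is $|\HH^{2m}(G,\Z)|$, which is finite and equal to $|\HH_{2m-1}(G,\Z)|$ by \eqref{eq:orders}. As $F$ is free and $\varepsilon$ is surjective, every element of $B$ lifts. Now apply Lemma~\ref{lem:determinant}.
\end{proof}

We turn to coefficients in a field.

\begin{proof}[Proof of Corollary~\ref{cor:field}]
Recall that $\Ext^n_{KG}(K,K)\cong\HH^n(G,K)$. By hypothesis, $\HH^1(G,K)=\Hom_\Z(G/G',K)$ is nonzero, so the characteristic of $K$ is a prime $p$ dividing $|G/G'|$. By Theorem~\ref{thm:main}, the group $\HH_i(G,\Z)$ has a direct summand $\Z/p^e\Z$ with $e\geq1$ for every odd $i\geq1$. Both $\Hom_\Z(\Z/p^e\Z,K)$ and $\Ext^1_\Z(\Z/p^e\Z,K)$ are isomorphic to $K$. Since one of $n$ and $n-1$ is odd, \eqref{eq:uct} shows that $\HH^n(G,K)\neq0$ for all $n\geq1$.
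\end{proof}

For the stronger divisibility, we enlarge $B$ to the group of all maps that lift.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take $A=G/N$. Shapiro's isomorphism $\HH^{2m}(N,\Z)\cong\HH^{2m}(G,\Z A)$ identifies corestriction with the map $\varepsilon_*\colon\HH^{2m}(G,\Z A)\to\HH^{2m}(G,\Z)$; see \cite[\S III.9]{Bro}. Let $L\subseteq F$ be as in Lemma~\ref{lem:syzygy}, and let $B\subseteq\Hom_G(L,\Z)$ consist of all maps that lift. It contains the maps that extend to $F$, because $F$ is free. By Lemma~\ref{lem:syzygy}(1), the cokernel of $\varepsilon_*$ is therefore $\Hom_G(L,\Z)/B$. This group is finite by \eqref{eq:orders}, and Lemma~\ref{lem:determinant} shows that $[G:N]$ divides its order.
\end{proof}

We close by noting that Theorem~\ref{thm:main} cannot be proved by exhibiting $G/G'$ as a subquotient of $\HH^{2m}(G,\Z)$. For the quaternion group of order $8$, the group $\HH^4(G,\Z)\cong\Z/8\Z$ is cyclic, whereas $G/G'$ is not.

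\section*{Statement on the use of AI}
This article, including its proofs, was written by the AI system Claude.

\end{document}
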